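\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Complete partite tilings and Hamilton $\ell$-cycles]{Large $Y_{k,b}$-tilings, complete partite tilings and Hamilton $\ell$-cycles in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_{k,b}$ be the $k$-graph formed by two edges with $b$ common vertices. For all $k>b\ge1$ and all $\alpha\le 1/(2k-b+2)$, we determine asymptotically the number of edges that forces $\alpha n$ disjoint copies of $Y_{k,b}$ in an $n$-vertex $k$-graph. The answer is a maximum over $k$ constructions, and it contradicts a conjecture of Gan, Han, Sun and Wang. More generally, we confirm a conjecture of Lang for every complete $k$-partite $k$-graph with $m$ vertices and largest part of size $a$, in the range $\alpha\le 1/(m+a)$. As an application, we determine the asymptotic minimum $d$-degree threshold for Hamilton $\ell$-cycles whenever $\ell<k/2$ and $d>\ell$, and for loose Hamilton cycles for all $k$ and $d$.
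\end{abstract}

\maketitle
\noindent{\bf Keywords:} Hypergraph; Tiling; Hamilton cycle; Tail inequality; Absorbing method.

\section{Introduction}

A \emph{$k$-graph} $H$ has a vertex set $V(H)$ and a family of $k$-subsets of $V(H)$ called edges. An \emph{$F$-tiling} in $H$ is a family of vertex-disjoint copies of a $k$-graph $F$, and its \emph{size} is the number of copies. Let $\ex(n,x\cdot F)$ be the largest number of edges in an $n$-vertex $k$-graph in which every $F$-tiling has size less than $x$.

When $F$ is a single edge, the Matching Conjecture of Erd\H os \cite{Erd65} predicts that this maximum is attained by a clique or by the family of all edges meeting a fixed set. Chi, Sun and Wang \cite{CSW} recently proved it for large matchings, by way of the following inequality.

\begin{thm}[\cite{CSW}]\label{thm:CSW}
Let $k\ge2$ and $0\le x\le 1/k$. If $X_1,\dots,X_k$ are independent, identically distributed and nonnegative with mean at most $x$, then
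\[
\PP(X_1+\dots+X_k\ge1)\le\max\{1-(1-x)^k,(kx)^k\}.
\]
\end{thm}

The two terms agree at a single point $\beta_k\in(0,1/k)$. It satisfies $1/(k+1)<\beta_k$, and the second term is the larger one for $x>\beta_k$.

\subsection{$Y_{k,b}$-tilings}
For $k>b\ge1$, let $Y_{k,b}$ consist of two $k$-sets that share exactly $b$ vertices. Gan, Han, Sun and Wang suggested that the same two constructions are extremal for $Y_{k,b}$. For tilings of linear size their conjecture reads as follows.

\begin{conj}[{\cite[Conjecture 1.2]{GHSW}}]\label{conj:GHSW}
If $0<\alpha<1/(2k-b)$, then
\[
\ex(n,\alpha n\cdot Y_{k,b})=\big(\max\{1-(1-\alpha)^k,((2k-b)\alpha)^k\}+o(1)\big)\binom nk .
\]
\end{conj}

Their main theorem is the case $(k,b)=(3,2)$ with $\alpha\le1/7$. For general $k$ and $b$ they treated the range $1/\alpha\ge(2(2k-b)^2+1)(k-1)+1$. Han, Sun and Wang \cite{HSW1} later settled $Y_{3,2}$ for all $\alpha$.

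Our main result covers every pair $(k,b)$ and every $\alpha$ with $1/\alpha\ge 2k-b+2$. Write
\[
\Phi_k(j,p)=\PP(\mathrm{Bin}(k,p)\ge j),
\]
with the convention that $\Phi_k(j,p)=0$ for $p\le0$.

\begin{thm}\label{thm:Y}
Let $k>b\ge1$ and $0<\alpha\le 1/(2k-b+2)$. Then
\[
\ex(n,\alpha n\cdot Y_{k,b})=\Big(\max_{1\le j\le k}\Phi_k\big(j,\alpha\max\{j,2j-b\}\big)+o(1)\Big)\binom nk .
\]
\end{thm}

Conjecture~\ref{conj:GHSW} keeps only the terms $j=1$ and $j=k$, and it is false. For $Y_{3,1}$ and $\alpha=1/7$, the terms $j=1,2,3$ equal $127/343$, $135/343$ and $125/343$. For fixed $b$ and $\alpha=1/(2k-b+2)$, the terms $j=1$, $j=\lfloor k/2\rfloor$ and $j=k$ tend to $1-e^{-1/2}$, $1/2$ and $e^{-1}$ as $k\to\infty$.

Theorem~\ref{thm:Y} comes from a more general result. Throughout the paper, $K$ is the complete $k$-partite $k$-graph with parts of sizes $a_1\le\dots\le a_k$, and
\[
s_j=a_1+\dots+a_j,\qquad m=s_k .
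\]
Note that $Y_{k,b}$ is a spanning subgraph of the $k$-graph $K$ with $b$ parts of size one and $k-b$ parts of size two. In that case $s_j=\max\{j,2j-b\}$.

Lang \cite{Lang} conjectured a formula for tilings with $k$-partite $k$-graphs. Chen, Liu, Sun and Wang \cite{CLSW} showed that it fails for a certain tree. For complete $k$-partite $k$-graphs it is the following statement.

\begin{conj}[\cite{Lang}]\label{conj:Lang}
If $0<\alpha<1/m$, then
\begin{equation}\label{eq:Lang}
\ex(n,\alpha n\cdot K)=\Big(\max_{1\le j\le k}\Phi_k(j,\alpha s_j)+o(1)\Big)\binom nk .
\end{equation}
\end{conj}

The case $k=2$ is due to Grosu and Hladk\'y \cite{GH}, and the case $a_1=\dots=a_k$ follows from Theorem~\ref{thm:CSW}.

\begin{thm}\label{thm:K}
Let $k\ge2$, $0<\alpha<1/m$ and $\alpha_0=1/(m+a_k)$. Then \eqref{eq:Lang} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\alpha\le\alpha_0$;
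\item[(ii)] $\alpha\ge k\beta_k/m$;
\item[(iii)] $\alpha$ is arbitrary and $\max_j\Phi_k(j,\alpha_0s_j)$ is attained at $j=k$.
\end{enumerate}
If $K$ has $b$ parts of size one and $k-b$ parts of size two, the same is true with $Y_{k,b}$ in place of $K$.
\end{thm}

Part (i) is the substance of the theorem and contains Theorem~\ref{thm:Y}. Part (ii) is a quick consequence of Theorem~\ref{thm:CSW}. Part (iii) proves Conjecture~\ref{conj:Lang} for all $\alpha$ when $a_k$ is large in terms of $k,a_1,\dots,a_{k-1}$, since the term $j=k$ then tends to $2^{-k}$ and the other terms tend to zero.

We do not settle the window $\alpha_0<\alpha<k\beta_k/m$ in general. For $Y_{k,b}$ it lies inside the range $2k-b<1/\alpha<2k-b+2$.

The main step is a sharp tail inequality for weighted sums of order statistics.

\begin{thm}\label{thm:tail}
Let $k\ge1$, $0<a_1\le\dots\le a_k$ and $0<\alpha\le1/(s_k+a_k)$. Let $X_1,\dots,X_k$ be independent nonnegative random variables with means at most $\alpha$, and let $X_{[1]}\ge\dots\ge X_{[k]}$ be their decreasing rearrangement. Then
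\[
\PP\Big(\sum_{i=1}^k a_iX_{[i]}\ge1\Big)\le\max_{1\le j\le k}\Phi_k(j,\alpha s_j).
\]
\end{thm}

The $j$th term is attained by variables with mean $\alpha$ and values in $\{0,1/s_j\}$. Some restriction on $\alpha$ is necessary. For example, if $k\ge 2$, all $a_i$ equal $1$ and $\alpha$ is close to $1/k$, then the bound fails for $X_1\in\{0,1-(k-1)\alpha\}$ and $X_2=\dots=X_k=\alpha$.

For equal weights, Theorem~\ref{thm:tail} is essentially Feige's conjecture, proved in \cite{FHWYZZ,NW} (see also \cite{Ling}). We follow those two proofs in using a theorem of Vlassis and Thomas \cite{VT} to pass to a question about caps of a simplex. Our contribution is the inequality for these caps (Lemma~\ref{lem:cap}), which has to be tight for $k$ different families at once.

\subsection{Hamilton cycles in $k$-graphs}
The \emph{minimum $d$-degree} $\delta_d(H)$ is the least number of edges containing a given set of $d$ vertices; in particular $\delta_0(H)$ is the number of edges. The window left open above plays no role under minimum degree conditions.

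\begin{thm}\label{thm:deg}
Let $1\le d\le k-1$, $\eps,\eta>0$ and let $n$ be sufficiently large. Every $n$-vertex $k$-graph $H$ with
\[
\delta_d(H)\ge\Big(\max_{1\le j\le k-d}\Phi_{k-d}(j,s_j/m)+\eta\Big)\binom n{k-d}
\]
has a $K$-tiling that misses at most $\eps n$ vertices. The maximum cannot be replaced by a smaller constant.
\end{thm}

An \emph{$\ell$-cycle} is a $k$-graph whose vertices are cyclically ordered so that every edge is an interval and consecutive edges share exactly $\ell$ vertices. A $1$-cycle is called \emph{loose}. An \emph{$\ell$-path} is defined in the same way from a linear order, and its \emph{ends} are its first and last $\ell$ vertices.

Let $h_d^\ell(k)$ be the infimum of all $\delta$ such that, for large $n$ divisible by $k-\ell$, every $n$-vertex $k$-graph with $\delta_d\ge\delta\binom n{k-d}$ has a spanning (\emph{Hamilton}) $\ell$-cycle. For $\ell<k/2$, let $t(k,d,\ell)$ be the analogous threshold for $Y_{k,2\ell}$-tilings that miss at most $\eps n$ vertices, in the limit $\eps\to0$.

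For $\ell<k/2$, the value of $h_d^\ell(k)$ was found for $d=k-1$ in work culminating in \cite{KMO}, for $d=k-2$ in \cite{BHS,BMSSS}, and in further cases in \cite{GHSW,HSW2}. In all these cases it equals $1-(1-\frac1{2(k-\ell)})^{k-d}$. Reductions of the cycle problem to a tiling problem were obtained in \cite{GHSW}, by Han, Sun and Wang \cite{HSW2}, and for all $d>\ell$ by Lang and Sanhueza-Matamala \cite{LS}. Theorem~\ref{thm:deg} solves the tiling problem.

\begin{thm}\label{thm:ham}
Let $k\ge3$, $1\le\ell<k/2$, $1\le d\le k-1$ and
\[
\tau=\max_{1\le j\le k-d}\Phi_{k-d}\Big(j,\frac{\max\{j,2j-2\ell\}}{2(k-\ell)}\Big).
\]
Then $t(k,d,\ell)=\tau$. If $d>\ell$ or $\ell=1$, then also $h_d^\ell(k)=\tau$.
\end{thm}

When $d\ge k-2\ell$, Theorem~\ref{thm:CSW} shows that the maximum is attained at $j=1$. This range contains \cite[Conjecture 1.10]{GHSW}, and it needs only the equal-weight case of Theorem~\ref{thm:tail}. For smaller $d$ the other terms matter. For instance, the vertex degree threshold for loose Hamilton cycles is
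\[
h_1^1(k)=\max\Big\{1-\Big(1-\frac1{2k-2}\Big)^{k-1},\ \max_{2\le j\le k-1}\Phi_{k-1}\Big(j,\frac{j-1}{k-1}\Big)\Big\}.
\]
As $k\to\infty$ the first term tends to $1-e^{-1/2}$, whereas the term $j=\lfloor k/2\rfloor$ tends to $1/2$.

All our lower bounds come from one family of space barriers, the family behind Conjecture~\ref{conj:Lang}.

\begin{prop}\label{prop:lower}
Let $H$ be the $n$-vertex $k$-graph whose edges are the $k$-sets with at least $j$ vertices in a fixed set $A$, where $|A|=(p+o(1))n$ and $0<p<1$.
\begin{enumerate}
\item[(a)] If $0\le d\le k-j$, then $\delta_d(H)=(\Phi_{k-d}(j,p)+o(1))\binom n{k-d}$.
\item[(b)] Every copy of $K$ has at least $s_j$ vertices in $A$, and every copy of $Y_{k,b}$ has at least $\max\{j,2j-b\}$.
\item[(c)] If $\ell<k/2$ and $H$ has a Hamilton $\ell$-cycle, then $|A|\ge\max\{j,2j-2\ell\}\cdot n/(2k-2\ell)$.
\end{enumerate}
\end{prop}

\begin{proof}
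For (a), the minimum is attained by the $d$-sets disjoint from $A$. For (b), at least $j$ parts of a copy of $K$ lie inside $A$, since otherwise some edge has fewer than $j$ vertices in $A$. The bound for $Y_{k,b}$ is inclusion--exclusion.

For (c), give weight $1/2$ to the vertices in two edges of the cycle and weight $1$ to the others. Each edge has $2\ell$ vertices of weight $1/2$, so its vertices in $A$ have total weight at least $\frac12\max\{j,2j-2\ell\}$. Summing over the $n/(k-\ell)$ edges counts each vertex of $A$ exactly once.
\end{proof}

Choosing $|A|$ just below the size required by (b) or (c) gives the lower bounds in Theorems~\ref{thm:Y}, \ref{thm:K}, \ref{thm:deg} and~\ref{thm:ham}. From now on we consider only upper bounds.

In Section~\ref{sec:tail} we derive Theorem~\ref{thm:tail} from the cap lemma, which is proved in Section~\ref{sec:cap}. Theorems~\ref{thm:K} and~\ref{thm:deg} are proved in Sections~\ref{sec:K} and~\ref{sec:deg}, and Theorem~\ref{thm:ham} in Section~\ref{sec:ham}. As usual, $x\ll y$ means that $x$ is sufficiently small in terms of $y$.

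\section{Proof of Theorem~\ref{thm:tail}}\label{sec:tail}

\subsection{Auxiliary lemmas}
Let $E_1,E_2,\dots$ be independent exponential random variables with mean one. For $x\in[0,\infty)^{k+1}$ put $c_l=x_l-1$ and
\[
V(x)=\PP\Big(\sum_{l=1}^{k+1}c_lE_l\le0\Big).
\]
Equivalently, $V(x)=\PP(\sum_l x_lD_l\le1)$, where $D$ is uniform on the standard simplex in $\mathbb R^{k+1}$. The function $V$ is symmetric and nonincreasing in each coordinate. The following theorem was conjectured by Gaffke \cite{Gaffke}.

\begin{thm}[Vlassis and Thomas \cite{VT}]\label{thm:VT}
Let $X_1,\dots,X_k$ be independent nonnegative random variables with means at most $1$. Then $\PP\big(V(X_1,\dots,X_k,0)\le q\big)\le q$ for every $q\in[0,1]$.
\end{thm}

Call $x$ \emph{admissible} if some coordinate is $0$ and some coordinate exceeds $1$. For admissible $x$ define
\[
\Pi(s)=\prod_{l=1}^{k+1}(1-c_ls),\qquad L[g]=\frac1{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}\frac{g(s)}{\Pi(s)}\,ds,
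\]
and, for real $y$,
\[
f=L[1],\qquad \varphi(y)=L\Big[\frac1{1-ys}\Big],\qquad \rho(x)=\frac{\varphi(-1)}{kf}.
\]
The integrals converge absolutely because $\deg\Pi\ge2$. By Fourier inversion, $f=\varphi(0)$ is the density of $\sum c_lE_l$ at $0$, and $\varphi(y)$ is the density of $\sum c_lE_l+yE_{k+2}$ at $0$. Both are positive, since the $c_l$ take both signs, and both are continuous in $x$ and $y$.

\begin{fact}\label{fact:id}
Let $x$ be admissible.
\begin{enumerate}
\item[(a)] $V$ is continuously differentiable near $x$, and $\partial V/\partial x_l=-\varphi(c_l)$.
\item[(b)] $\sum_l\varphi(c_l)=\sum_lx_l\varphi(c_l)=kf$.
\item[(c)] $V(x)=V(x,y+1)+y\varphi(y)$ for $y\ge-1$, where $(x,y+1)$ is $x$ with one more coordinate. In particular, $y\varphi(y)\to V(x)$ as $y\to\infty$.
\item[(d)] If $x$ has $i$ coordinates equal to $u$ and all others equal to $0$, then $V(x)=\Phi_k(i,1/u)$ and $1/u=1-(k+1-i)\rho(x)$.
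\end{enumerate}
\end{fact}

\begin{proof}
Parts (a) and (c) follow from the inversion formula
\[
V(x)=\frac12-\frac1\pi\int_0^\infty\operatorname{Im}\frac1{\Pi(\ii t)}\,\frac{dt}t ,
\]
by differentiating and by subtracting, respectively. For (b), integrate $(1/\Pi)'$ and $(s/\Pi)'$ along the imaginary axis. Both integrals vanish, which gives $\sum c_l\varphi(c_l)=0$ and $\sum\varphi(c_l)=kf$. For (d), the sum $D_1+\dots+D_i$ is distributed as the $i$th smallest of $k$ independent uniform points of $[0,1]$. The formula for $1/u$ follows from (b).
\end{proof}

Geometrically, the numbers $\varphi(c_l)/(kf)$ are the coordinates of the centroid of the section $\sum x_lD_l=1$ of the simplex. The next lemma bounds the volume of a cap in terms of one such coordinate.

\begin{lemma}[Cap lemma]\label{lem:cap}
Let $1\le j\le k$ and let $x\in[0,\infty)^{k+1}$ be admissible with at most $j$ nonzero coordinates. Then
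\[
V(x)\le\max_{1\le i\le j}\Phi_k\big(i,\,1-(k+1-i)\rho(x)\big).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:tail}}
Put $z_l=\alpha a_l$ for $l\le k$ and $z_{k+1}=1-\alpha s_k$. The assumption on $\alpha$ says precisely that
\begin{equation}\label{eq:mono}
0<z_1\le\dots\le z_k\le z_{k+1}.
\end{equation}
Let $p_j=z_1+\dots+z_j=\alpha s_j$ and $q=\max_{j\le k}\Phi_k(j,p_j)$. Consider the compact set
\[
\Delta=\Big\{x: x_1\ge\dots\ge x_k\ge x_{k+1}=0,\ \sum_l z_lx_l=1\Big\}.
\]
Its members are admissible, as $x_1\ge1/p_k>1$.

We claim that $V\le q$ on $\Delta$. Let $x$ maximize $V$ on $\Delta$, and let $j$ be its number of nonzero coordinates. Add $\eps$ to these $j$ coordinates and divide the vector by $1+\eps p_j$. For small $|\eps|$ the result lies in $\Delta$, so the derivative of $V$ at $\eps=0$ vanishes. By Fact~\ref{fact:id}(a) and (b), this says that $\sum_{l\le j}\varphi(c_l)=p_j\,kf$. Hence
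\[
\rho(x)=\frac{1-p_j}{k+1-j},
\]
which is the average of $z_{j+1},\dots,z_{k+1}$. By \eqref{eq:mono} we get $z_l\le\rho(x)$ for all $l\le j$, and so $1-p_i\le(k+1-i)\rho(x)$ for all $i\le j$. Lemma~\ref{lem:cap} now gives $V(x)\le\max_{i\le j}\Phi_k(i,p_i)\le q$, as claimed.

If $\sum a_iX_{[i]}\ge1$, then $(X_{[1]}/\alpha,\dots,X_{[k]}/\alpha,0)$ is a member of $\Delta$ multiplied by a number that is at least $1$. Thus $V(X_1/\alpha,\dots,X_k/\alpha,0)\le q$. By Theorem~\ref{thm:VT} this event has probability at most $q$.\qed

\section{The proof of Lemma~\ref{lem:cap}}\label{sec:cap}

We maximize $V$ with $\rho$ fixed. First and second order conditions are a classical tool for weighted sums of gamma variables (see \cite{SB}). Here they show that, up to order, a maximizer has the form $(u,\dots,u,v,0,\dots,0)$, and such vectors can be handled by an explicit formula. The first lemma limits the number of solutions of the Lagrange equation.

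\begin{lemma}\label{lem:rolle}
Let $Q$ be a real polynomial of degree at least $6$ whose roots are all real and nonzero. Let $P$ be a real polynomial of degree at most $2$ that is nonzero at some positive root and at some negative root of $Q$. Then $\int_{-\ii\infty}^{\ii\infty}s^tP(s)/Q(s)\,ds\ne0$ for some $t\in\{0,1,2\}$.
\end{lemma}

\begin{proof}
Write $Q=Q_+Q_-$, where $Q_+$ has degree $n_+$ and only positive roots, and $Q_-$ has degree $n_-$ and only negative roots. Take the partial fraction decomposition $P/Q=S_+/Q_++S_-/Q_-$. The assumption on $P$ gives $S_+\ne0$ and $S_-\ne0$.

By the residue theorem, the $t$th integral is a nonzero multiple of the coefficient of $s^{-t-1}$ in the expansion of $S_+/Q_+$ at infinity. Suppose that all three integrals vanish. Then $S_+/Q_+=O(s^{-4})$. Since $P/Q=O(s^{-4})$, also $S_-/Q_-=O(s^{-4})$. Hence $\deg S_\pm\le n_\pm-4$, and in particular $n_\pm\ge4$.

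Differentiating $P=S_+Q_-+S_-Q_+$ three times gives
\[
(S_+Q_-)'''=-(S_-Q_+)'''.
\]
This polynomial is nonzero and has degree at most $n_++n_--7$. By Rolle's theorem it has at least $n_--3$ negative roots and at least $n_+-3$ positive roots, counted with multiplicity. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
Let $1\le i<k$, $u>1$ and $0<v<u$. Let $x$ have $i$ coordinates equal to $u$, one equal to $v$, and $k-i$ equal to $0$. Suppose that $v=1$, or that the gradient of $\rho$ with respect to $(u,v)$ is a multiple of the gradient of $V$. Then, with $\rho=\rho(x)$,
\[
V(x)\le\max\big\{\Phi_k(i,1-(k+1-i)\rho),\ \Phi_k(i+1,1-(k-i)\rho)\big\}.
\]
\end{lemma}

\begin{proof}
Put $r=k\rho=\varphi(-1)/f$ and $C=(k-i)\rho$, and define
\[
g(p)=\binom{k-1}{i-1}p^i(1-p)^{k-i},\qquad h(w)=1+(r-1)w,\qquad \Psi(p,w)=\Phi_k(i,p)-g(p)\frac{rw}{h(w)}.
\]
By Fact~\ref{fact:id}(b), the positive numbers $A_0=i\varphi(u-1)/(kf)$ and $B_0=\varphi(v-1)/(kf)$ satisfy
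\begin{equation}\label{eq:centroid}
A_0+B_0+C=1,\qquad uA_0+vB_0=1 .
\end{equation}
In particular $C<1$ and $v<w^*:=1/(1-C)$. The affine function $h$ is positive on $[0,w^*]$, because $h(0)=1$ and $h(w^*)=(r-C)w^*$.

We first show that
\begin{equation}\label{eq:explicit}
V(x)=\Psi(1/u,v).
\end{equation}
Let $p=1/u$. Let $x^\circ$ be $x$ with the coordinate $v$ deleted, and let $\varphi^\circ$ be the function $\varphi$ of $x^\circ$. Apply Fact~\ref{fact:id}(c) to $x^\circ$ with $y=-1$ and with $y=v-1$. Together with Fact~\ref{fact:id}(d), this gives
\[
\varphi^\circ(-1)=\Phi_k(i,p)-\Phi_{k-1}(i,p)=g(p),\qquad V(x)=\Phi_{k-1}(i,p)-(v-1)f .
\]
On the other hand,
\[
\varphi^\circ(-1)=L\Big[\frac{1-(v-1)s}{1+s}\Big]=v\varphi(-1)-(v-1)f=h(v)f .
\]
Hence $V(x)=\Phi_k(i,p)-rvf$ and $f=g(p)/h(v)$, which proves \eqref{eq:explicit}.

Next we study $\Psi$ along certain curves. Given $A,B>0$ with $A+B=1-C$, define for $w\in[0,w^*]$
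\[
p(w)=\frac A{1-Bw},\qquad \psi(w)=\Psi(p(w),w),\qquad \Lambda(w)=C+B(1-w)^2-BCw^2 .
\]
We have $0<p(w)\le p(w^*)=1-C$. The quadratic $\Lambda$ has discriminant $-4ABC$, so it is positive. Since $rw^*/h(w^*)=k/i$,
\begin{equation}\label{eq:ends}
\psi(0)=\Phi_k(i,A),\qquad\psi(w^*)=\Phi_k(i+1,1-C).
\end{equation}

\begin{claim}\label{cl:theta}
On $(0,w^*]$, the derivative $\psi'$ has the same sign as
\[
\Theta(w)=\frac{kB-r}w+kB(r-1)+rAB\,\frac{w-1}{\Lambda(w)} .
\]
If $B\le\rho$, then $\Theta$ is strictly increasing on $(0,w^*]$.
\end{claim}

\begin{proof}
Using $\frac{d}{dp}\Phi_k(i,p)=kg(p)/p$ and $g'(p)=g(p)\frac{i-kp}{p(1-p)}$, we get
\begin{equation}\label{eq:partial}
\frac{\partial\Psi}{\partial p}=\frac{kg(p)\,[(1-p)(1-w)+Cw]}{p(1-p)h(w)},\qquad\frac{\partial\Psi}{\partial w}=-\frac{rg(p)}{h(w)^2}.
\end{equation}
Along $p=p(w)$ we have $p'=Bp/(1-Bw)$ and
\begin{equation}\label{eq:along}
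(1-p)(1-w)+Cw=\frac{\Lambda}{1-Bw},\qquad(1-Bw)^2(1-p)=\Lambda+ABw(1-w).
\end{equation}
Therefore
\[
\psi'(w)=g(p)\,\frac{kB\Lambda h-r\Lambda-rABw(1-w)}{h^2(1-Bw)^2(1-p)}=\frac{g(p)\,w\Lambda\,\Theta}{h^2(1-Bw)^2(1-p)} .
\]

Now let $B\le\rho$. Then $(kB-r)/w$ is nondecreasing. The derivative of $(w-1)/\Lambda$ has the sign of $C(1-B)-B(1-C)(w-1)^2$. For $0<w\le1$ this exceeds $C-B\ge0$. For $1\le w\le w^*$ it is at least $AC/(1-C)>0$.
\end{proof}

By \eqref{eq:centroid}, the curve with $(A,B)=(A_0,B_0)$ has $p(v)=1/u$. We consider two cases.

\textbf{Case 1.} $B_0>\rho$.

Take $B=\rho$ and $A=1-C-\rho=1-(k+1-i)\rho$. Then $A>A_0$ and $A+B=A_0+B_0$. As $u>v$, this gives $uA+vB\ge1$, that is, $1/u\le p(v)$.

For $w=v$, the bracket in \eqref{eq:partial} is an affine function of $p$. By \eqref{eq:along}, applied to both curves, it is positive at $p=1/u$ and at $p=p(v)$. So it is positive between these points, and
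\[
V(x)=\Psi(1/u,v)\le\psi(v).
\]
By Claim~\ref{cl:theta}, $\psi$ attains its maximum at $0$ or at $w^*$, and \eqref{eq:ends} gives the required bound.

\textbf{Case 2.} $B_0\le\rho$.

Take $(A,B)=(A_0,B_0)$, so that $V(x)=\psi(v)$. We show that $\Theta(v)=0$. If $v=1$, then $B=\varphi(0)/(kf)=1/k$, and $\Theta(1)=0$ by inspection.

Otherwise, vary $(u,v)$ along the line $Au+Bv=1$. By Fact~\ref{fact:id}(a), the derivative of $V$ in this direction vanishes at $x$. By assumption, so does the derivative of $\rho$. The identity \eqref{eq:explicit} holds at all nearby points of the line, with $r=k\rho$ evaluated at the point in question. Differentiating it gives $\psi'(v)=0$, and so $\Theta(v)=0$.

By Claim~\ref{cl:theta}, $\psi$ increases on $[v,w^*]$. Hence $V(x)\le\psi(w^*)=\Phi_k(i+1,1-C)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
We use induction on $k$. If all nonzero coordinates of $x$ are equal, then the lemma holds by Fact~\ref{fact:id}(d). This covers $k=1$.

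Fix $\rho$ and put $r=k\rho$. Consider the admissible vectors $x$ with $\rho(x)=\rho$ and at most $j$ nonzero coordinates. By Fact~\ref{fact:id}(b) they satisfy $\max_lx_l\ge1/(1-\rho)>1$. Also $V$ is positive on them and tends to $0$ as $\max_lx_l\to\infty$. So $V$ attains a maximum on this set, and we may assume that $x$ is a maximizer with at least two distinct nonzero coordinates.

\textbf{Case 1.} Some coordinate equals $1$.

Deleting it does not change $\Pi$, $V$, $f$ or $\varphi$. By induction there is $i\le j-1$ with
\[
V(x)\le\Phi_{k-1}(i,p),\qquad\text{where } p=1-\frac{(k-i)r}{k-1}.
\]
Here $0<p<1$, since $V(x)>0$. Let $x'$ have $i$ coordinates equal to $1/p$, one equal to $1$, and $k-i$ equal to $0$. Applying Fact~\ref{fact:id}(d) to $x'$ with the coordinate $1$ deleted, we see that $V(x')=\Phi_{k-1}(i,p)$ and $\rho(x')=\rho$. Lemma~\ref{lem:three} applied to $x'$ finishes this case.

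\textbf{Case 2.} No coordinate equals $1$.

Now $\deg\Pi=k+1\ge3$, and $V$, $f$ and $\varphi(-1)$ are smooth near $x$. The positive coordinates are free, subject to the single constraint $\varphi(-1)-rf=0$. The partial derivative of this constraint in $x_l$ is $\chi_0(c_l)$, where
\[
\chi_0(y)=L\Big[\frac{s(1-r-rs)}{(1+s)(1-ys)}\Big].
\]
Partial fractions give
\begin{equation}\label{eq:chi0}
y(1+y)\chi_0(y)=rf-\big(r+(r-1)y\big)\varphi(y).
\end{equation}

The constraint has nonzero gradient. Indeed, otherwise $(r+(r-1)c_l)\varphi(c_l)=rf$ for all $l$, including those with $c_l=-1$. Summing over $l$ and using Fact~\ref{fact:id}(b) gives $krf=(k+1)rf$, which is absurd.

Thus there is a Lagrange multiplier $\lambda$ such that $\chi=-\varphi+\lambda\chi_0$ vanishes at $c_l$ whenever $x_l>0$. Since $\varphi>0$, we have $\lambda\ne0$, and the gradient of $\rho$ in the positive coordinates is a multiple of the gradient of $V$. We can write
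\[
\chi(y)=L\Big[\frac{P(s)}{(1+s)(1-ys)}\Big],\qquad P(s)=-(1+s)+\lambda s(1-r-rs).
\]
The function $\chi$ is continuous on $\mathbb R$ and smooth away from $0$. For $y\ne0$, \eqref{eq:chi0} gives
\begin{equation}\label{eq:chi}
y(1+y)\chi(y)=\lambda rf+y^2P(1/y)\varphi(y).
\end{equation}

Let $u$ be the largest coordinate of $x$, and let $v<u$ be another positive coordinate. Put $y_1=u-1>0$ and $y_2=v-1$. Then $P(-1)=-\lambda\ne0$, and $P(1/y_1)\ne0$ by \eqref{eq:chi}.

We claim that $y_1$ and $y_2$ are simple zeros of $\chi$ and that there are no other zeros. If not, let $y_3$ be a third zero, or whichever of $y_1,y_2$ is a multiple zero. The divided differences of $\chi$ at $(y_1)$, $(y_1,y_2)$ and $(y_1,y_2,y_3)$ all vanish. Put
\[
Q(s)=(1+s)(1-y_1s)(1-y_2s)(1-y_3s)\Pi(s).
\]
Then the integral of $GP/Q$ along the imaginary axis vanishes for
\[
G=(1-y_2s)(1-y_3s),\qquad G=s(1-y_3s),\qquad G=s^2 .
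\]
These span the polynomials of degree at most $2$. Since $\deg Q\ge6$, this contradicts Lemma~\ref{lem:rolle}.

It follows that $u$ and $v$ are the only positive values among the coordinates. By \eqref{eq:chi} and Fact~\ref{fact:id}(c), $\chi(y)<0$ for large $y$. Hence $\chi>0$ on $(y_2,y_1)$ and $\chi'(y_2)>0$.

Suppose that two coordinates equal $v$. The direction that changes them to $v+\eps$ and $v-\eps$ is tangent to the constraint. In this direction the Lagrangian $V+\lambda(\varphi(-1)-rf)$ has second derivative
\[
2L\Big[\frac{sP(s)}{(1+s)(1-y_2s)^2}\Big]=2\chi'(y_2)>0 .
\]
This violates the second order condition for a constrained maximum. So $v$ occurs only once, and Lemma~\ref{lem:three} completes the proof.
\end{proof}

\section{Large $K$-tilings: a proof of Theorem~\ref{thm:K}}\label{sec:K}

We use linear programming duality in the manner of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFHRRS}. A \emph{fractional $K$-tiling} of a $k$-graph $R$ assigns a nonnegative weight to each ordered edge $(v_1,\dots,v_k)$. An ordered edge of weight $\omega$ puts load $a_i\omega$ on $v_i$, and the total load on each vertex must be at most $1$. Let $\nu^*(R)$ be the largest possible total weight. By duality, $\nu^*(R)$ is the least total weight of a function $w:V(R)\to[0,\infty)$ such that
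\begin{equation}\label{eq:cover}
a_1w(v_1)+\dots+a_kw(v_k)\ge1\quad\text{for every ordered edge }(v_1,\dots,v_k).
\end{equation}

The next lemma is a standard use of the regularity method.

\begin{lemma}\label{lem:reg}
Let $0\le d<k$, $\mu\ge 0$, $0<\eta,\gamma<1$ and $t_0\in\mathbb N$, and let $n$ be sufficiently large. If $H$ is an $n$-vertex $k$-graph with $\delta_d(H)\ge(\mu+\eta)\binom n{k-d}$, then there is a $k$-graph $R$ on $t\ge t_0$ vertices such that
\begin{enumerate}
\item[(a)] all but at most $\gamma t^d$ of the $d$-sets of $R$ lie in more than $\mu t^{k-d}/(k-d)!$ edges;
\item[(b)] $H$ has a $K$-tiling of size at least $(\nu^*(R)/t-\gamma)n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\ll\theta\ll\eta,\gamma,1/k$. The weak regularity lemma \cite{Chung} gives $t$ disjoint clusters of a common size $N$ that cover all but $\xi n$ vertices. Here $t\ge\max\{t_0,1/\xi\}$ is bounded independently of $n$, and all but $\xi t^k$ of the $k$-sets of clusters are \emph{$\xi$-regular}. This means that passing to subsets of size at least $\xi N$ changes their density by at most $\xi$. Let the edges of $R$ be the $\xi$-regular $k$-sets of density at least $\theta$.

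At most $\binom kd\sqrt\xi\,t^d\le\gamma t^d$ of the $d$-sets of clusters lie in more than $\sqrt\xi\,t^{k-d}$ irregular $k$-sets. Let $S$ be any other $d$-set. Counting the edges of $H$ through the transversals of $S$ gives
\[
N^d(\mu+\eta)\binom n{k-d}\le\deg_R(S)N^k+O_k(\theta)N^dn^{k-d}.
\]
This proves (a).

For (b), take an optimal fractional $K$-tiling of $R$. For each ordered edge of weight $\omega$, choose greedily $\lfloor(1-\xi)\omega N\rfloor$ disjoint copies of $K$ whose $i$th part lies in the $i$th cluster. Every cluster keeps at least $\xi N$ unused vertices throughout. So the unused vertices of these $k$ clusters span density at least $\theta/2$, and the next copy exists by a theorem of Erd\H os \cite{Erd64}. We obtain at least $(1-\xi)\nu^*(R)N-t^k$ copies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $M(\alpha)$ be the supremum of $\PP(\sum a_iX_{[i]}\ge1)$ over independent, identically distributed, nonnegative $X_1,\dots,X_k$ with mean at most $\alpha$. As in \cite{CSW}, keeping each variable independently with probability $\alpha/\alpha'$, and otherwise replacing it by $0$, shows that
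\begin{equation}\label{eq:thin}
M(\alpha')\le(\alpha'/\alpha)^kM(\alpha)\qquad\text{for }\alpha'\ge\alpha .
\end{equation}

We first check that $M(\alpha)\le\max_j\Phi_k(j,\alpha s_j)$ in each case. In case (i) this is Theorem~\ref{thm:tail}. In case (ii), Chebyshev's sum inequality gives $\sum a_iX_{[i]}\le\frac mk\sum X_i$, and Theorem~\ref{thm:CSW} gives $M(\alpha)\le(m\alpha)^k=\Phi_k(k,\alpha s_k)$. In case (iii) we may assume that $\alpha>\alpha_0$. Then $M(\alpha_0)\le(m\alpha_0)^k$ by (i), and \eqref{eq:thin} gives $M(\alpha)\le(m\alpha)^k$.

Now let $\eta>0$ and let $H$ have at least $(M(\alpha)+2\eta)\binom nk$ edges. By \eqref{eq:thin} there is $\gamma\in(0,1)$ with $M(\alpha+\gamma)\le M(\alpha)+\eta$. Lemma~\ref{lem:reg} with $d=0$ gives a $k$-graph $R$ on $t$ vertices with more than $M(\alpha+\gamma)t^k/k!$ edges.

Suppose that $\nu^*(R)\le(\alpha+\gamma)t$, and take an optimal $w$ in \eqref{eq:cover}. Let $X_1,\dots,X_k$ be the weights of $k$ independent uniformly random vertices of $R$. They have mean at most $\alpha+\gamma$, and $\sum a_iX_{[i]}\ge1$ whenever the $k$ vertices form an edge. This happens with probability greater than $M(\alpha+\gamma)$, a contradiction.

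Hence $\nu^*(R)>(\alpha+\gamma)t$, and $H$ has a $K$-tiling of size at least $\alpha n$. The statement about $Y_{k,b}$ follows because $Y_{k,b}\subseteq K$.
\end{proof}

\section{The minimum degree condition of $K$-tilings}\label{sec:deg}

As in \cite{AFHRRS,GHSW}, we pass to the link of $d$ vertices of small weight. These vertices are placed in the $d$ largest parts of $K$, and this always brings us into the range of Theorem~\ref{thm:tail}.

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Let $\mu=\max_{j\le k-d}\Phi_{k-d}(j,s_j/m)$ and $1/t_0\ll\gamma\ll\sigma\ll\eps,1/m$. Let $R$ be given by Lemma~\ref{lem:reg}. It suffices to show that $\nu^*(R)>(1-2\sigma)t/m$, since then $H$ has a $K$-tiling missing at most $(2\sigma+m\gamma)n\le\eps n$ vertices.

Suppose not, and let $w$ satisfy \eqref{eq:cover} with average at most $(1-2\sigma)/m$. Let $W$ consist of $\lceil\sigma t\rceil$ vertices of smallest weight, and let $w_0$ be the largest weight in $W$. At least $(1-\sigma)t$ vertices have weight at least $w_0$, so $w_0<1/m$. The function $w'=\max\{w,w_0\}$ also satisfies \eqref{eq:cover}, and its average is less than $1/m$. Therefore
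\[
w''=\frac{w'-w_0}{1-mw_0}
\]
is nonnegative, vanishes on $W$ and has average at most $1/m$. It satisfies \eqref{eq:cover} because $a_1+\dots+a_k=m$.

As $\gamma\ll\sigma$, some $d$-set $S\subseteq W$ lies in more than $\mu t^{k-d}/(k-d)!$ edges. Let $X_1,\dots,X_{k-d}$ be the values of $w''$ at $k-d$ independent uniformly random vertices. Suppose that these vertices form an edge with $S$. Applying \eqref{eq:cover} with $S$ in the last $d$ positions gives $\sum_{i\le k-d}a_iX_{[i]}\ge1$. So this inequality holds with probability greater than $\mu$.

However, $s_{k-d}+a_{k-d}\le s_{k-d+1}\le m$. Thus Theorem~\ref{thm:tail} applies to $a_1,\dots,a_{k-d}$ with $\alpha=1/m$, and it bounds the same probability by $\mu$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:ham}}\label{sec:ham}

Apply Theorem~\ref{thm:deg} with $2\ell$ parts of size one and $k-2\ell$ parts of size two. Together with Proposition~\ref{prop:lower}, this gives $t(k,d,\ell)=\tau$.

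From now on assume that $d>\ell$ or $d=\ell=1$. It remains to show that $h_d^\ell(k)\le\tau$. For $d>\ell$, reductions of this kind are known \cite{HSW2,LS}. We give a short argument that also covers $d=\ell=1$. It uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} and the reachability idea of Lo and Markstr\"om \cite{LM}.

\subsection{Auxiliary lemmas}
We need three known results. They apply because $\ell<k/2$ implies $(k-\ell)\nmid k$.

\begin{lemma}[Connecting lemma {\cite{HShW}, see \cite[Lemma 2.1]{GHSW}}]\label{lem:con}
Let $d>\ell$, $\mu>0$ and let $n$ be sufficiently large. If $H$ has $n$ vertices and $\delta_d(H)\ge\mu\binom n{k-d}$, then any two disjoint ordered $\ell$-sets are the ends of an $\ell$-path with at most $8k^5$ vertices.
\end{lemma}

\begin{lemma}[Path cover lemma {\cite[Lemma 2.3]{GHSW}}]\label{lem:path}
Let $1/n\ll1/D\ll\eps\ll\mu,1/k$. If $H$ has $n$ vertices and $\delta_d(H)\ge(t(k,d,\ell)+\mu)\binom n{k-d}$, then at most $D$ disjoint $\ell$-paths cover all but $4\eps n$ vertices of $H$.
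\end{lemma}

\begin{lemma}[{\cite[Proposition 6.1]{KMO}}]\label{lem:AP}
There is a $k$-partite $k$-graph $F$ with a vertex partition $X\cup S$, where $|S|=k-\ell$, that contains $\ell$-paths with vertex sets $X$ and $X\cup S$ having the same ordered ends.
\end{lemma}

Fix $\eps_0\ll1/k$. Call a pair of vertices of an $n$-vertex $k$-graph \emph{heavy} if it lies in at least $\eps_0n^{k-2}$ edges.

\begin{fact}\label{fact:heavy}
Let $n$ be sufficiently large and let $H$ have $n$ vertices and $\delta_d(H)\ge\tau\binom n{k-d}$. Then every vertex lies in at least $0.55n$ heavy pairs, and the conclusion of Lemma~\ref{lem:con} holds.
\end{fact}

\begin{proof}
If $d>\ell$, then $d\ge2$, all pairs are heavy and Lemma~\ref{lem:con} applies. Let $d=\ell=1$, so that $\tau>1-e^{-1/2}>1/3$. A vertex in fewer than $0.55n$ heavy pairs has degree at most $\binom{0.55n}{k-1}+\eps_0n^{k-1}<\frac13\binom n{k-1}$, which is impossible. So any two vertices $u,v$ form heavy pairs with a common vertex $w$. Choosing greedily an edge through $uw$ and an edge through $vw$ gives a loose path with ends $u$ and $v$.
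\end{proof}

\begin{lemma}[Absorbing path lemma]\label{lem:abs}
Let $1/n\ll\gamma\ll\mu\ll\eta,1/k$, and let $H$ have $n$ vertices and $\delta_d(H)\ge(\tau+\eta)\binom n{k-d}$. Then $H$ has an $\ell$-path $P_0$ on at most $\mu n$ vertices with the following property. For every $U\subseteq V(H)\setminus V(P_0)$ with $|U|\le\gamma^2n$ and $(k-\ell)\mid|U|$, there is an $\ell$-path on $V(P_0)\cup U$ with the same ends as $P_0$.
\end{lemma}

\begin{proof}
Let $\gamma\ll c'\ll c\ll\eps\ll\mu,\eps_0$. A \emph{switcher} for a pair $(u,v)$ is a tuple
\[
T=(x_1,\dots,x_k,y_{\ell+2},\dots,y_k)
\]
of $s=2k-\ell-1$ distinct vertices, other than $u$ and $v$, such that the sets
\[
\{x_1,\dots,x_k\},\quad\{u,x_2,x_3,\dots,x_{\ell+1},y_{\ell+2},\dots,y_k\},\quad\{x_1,v,x_3,\dots,x_{\ell+1},y_{\ell+2},\dots,y_k\}
\]
are edges. Then $T\cup\{u\}$ and $T\cup\{v\}$ both span $\ell$-paths with ends $(x_{\ell+2},\dots,x_{2\ell+1})$ and $(y_{\ell+2},\dots,y_{2\ell+1})$. Call $u$ and $v$ \emph{linked} if $(u,v)$ has at least $cn^s$ switchers. This relation is symmetric.

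We claim that at most $\eps n^2$ ordered heavy pairs are not linked. Otherwise, at least $\eps\eps_0n^k$ ordered edges begin with a pair that is not linked. By $k$ applications of the Cauchy--Schwarz inequality, this family of ordered edges contains at least $\frac12(\eps\eps_0)^{2^k}n^{2k}$ boxes $\{x_1,y_1\}\times\dots\times\{x_k,y_k\}$ on $2k$ distinct vertices. Each box contains a switcher for the pair $(y_1,y_2)$, which is not linked. So there are at most $n^2\cdot cn^s\cdot n^{\ell-1}=cn^{2k}$ boxes, a contradiction.

Call a vertex \emph{good} if it is linked to at least $0.53n$ vertices. By the claim and Fact~\ref{fact:heavy}, at most $50\eps n$ vertices are not good. Any two good vertices are linked to at least $0.06n$ common vertices.

Let $v_1,\dots,v_{k-\ell}$ be distinct good vertices. An \emph{absorber} for them is a tuple of distinct further vertices that consists of
\begin{itemize}
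\item a labelled copy of $F$ from Lemma~\ref{lem:AP}, with $S=\{w_1,\dots,w_{k-\ell}\}$;
\item for each $i$, a vertex $z_i$, a switcher $T_i$ for $(w_i,z_i)$ and a switcher $T_i'$ for $(z_i,v_i)$.
\end{itemize}
Its vertices are covered by disjoint $\ell$-paths on the sets $X$, $T_i\cup\{w_i\}$ and $T_i'\cup\{z_i\}$, and these paths do not depend on the $v_i$. They can be replaced by paths with the same ends on the sets $X\cup S$, $T_i\cup\{z_i\}$ and $T_i'\cup\{v_i\}$, which also cover $v_1,\dots,v_{k-\ell}$.

Let $s'$ be the length of an absorber. The good vertices span a positive proportion of all $k$-sets. By supersaturation \cite{ES}, they span a positive proportion of all possible copies of the $k$-partite $k$-graph $F$. Hence every choice of $v_1,\dots,v_{k-\ell}$ has at least $c'n^{s'}$ absorbers.

Select each $s'$-tuple independently with probability $\gamma n^{1-s'}$. By the inequalities of Chernoff and Markov, there is an outcome in which at most $2\gamma n$ tuples are selected, at most $2s'^2\gamma^2n$ pairs of them intersect, and every choice of $v_1,\dots,v_{k-\ell}$ has at least $c'\gamma n/2$ selected absorbers. Discard the tuples in intersecting pairs and the tuples that are not absorbers. Every choice still has at least $\gamma^2n$ absorbers.

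Take the paths covering the remaining absorbers. Greedily add disjoint edges until all vertices that are not good are covered. Then join all these paths into one $\ell$-path $P_0$, applying Fact~\ref{fact:heavy} to the subgraph induced by the unused vertices and the two ends to be joined. At most $\mu n$ vertices are used in total, so the degree condition needed for each step holds.

Every vertex outside $P_0$ is good. Given $U$, we split it into sets of size $k-\ell$ and absorb them with distinct absorbers.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ham}}
Let $1/n\ll1/D\ll\eps\ll\gamma\ll\mu\ll\eta,1/k$ with $(k-\ell)\mid n$. Let $H$ have $n$ vertices and $\delta_d(H)\ge(\tau+\eta)\binom n{k-d}$.

\textbf{Build an absorbing path and a reservoir.} Let $P_0$ be given by Lemma~\ref{lem:abs}. Choose a set $W\subseteq V(H)\setminus V(P_0)$ of size $\lfloor\gamma^2n/2\rfloor$ uniformly at random. By standard concentration (see \cite[Lemma 8.1]{KMO}), we may fix $W$ so that every $d$-set of $V(H)$ forms an edge with at least $(\tau+\eta/2)\binom{|W|}{k-d}$ subsets of $W$.

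\textbf{Cover most vertices.} Since $t(k,d,\ell)=\tau$, Lemma~\ref{lem:path} applies to $H-V(P_0)-W$. It gives at most $D$ disjoint $\ell$-paths that miss at most $4\eps n$ of its vertices.

\textbf{Connect and absorb.} Join these paths and $P_0$ into an $\ell$-cycle, applying Fact~\ref{fact:heavy} to the unused part of $W$ together with the two ends to be joined. Only a bounded number of vertices of $W$ is used, so this is possible. The set $U$ of vertices outside the cycle has size at most $\gamma^2n$. Its size is divisible by $k-\ell$, because $n$ and the order of the cycle are. Absorbing $U$ into $P_0$ gives a Hamilton $\ell$-cycle.\qed

\end{document}
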